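\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Conformally Invariant Operators of Arbitrary Order and Arbitrary Spin on Conformally Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
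\maketitle

\begin{abstract}
Ding, Walter and Ryan constructed conformally invariant operators of arbitrary order on functions on $\Rm$ with values in harmonic or monogenic polynomials. We extend their results to every irreducible representation of $Spin(m)$ and to every locally conformally flat manifold. In Euclidean space, and on any space of constant curvature, each operator is an explicit product of second order operators and one basic operator. In even dimensions a limit must sometimes be taken in this product, and we show that an exact factorization can then be impossible. We determine which operators are elliptic and give their fundamental solutions with exact constants, including the logarithmic ones. On a general conformally flat manifold we obtain a formula of Juhl's type. The results also correct the earlier formulas at high order in even dimensions.
\end{abstract}
{\bf Keywords:}\quad Conformal invariance, Higher spin operators, Stein-Weiss operators, Fundamental solutions, Tractor calculus.\\
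{\bf AMS subject classification:}\quad Primary 53C18, secondary 22E46, 30G35, 35E05

\section{Introduction}

Higher spin theory deals with differential operators on functions that take values in an irreducible representation $V$ of $Spin(m)$. The conformally invariant operators of first order were found by Fegan \cite{Fe} and those of second order by Branson \cite{Br2}. The second order operators were made explicit in Clifford analysis in \cite{DER,ERR}. For higher orders, the classification on locally conformally flat manifolds is described by Slov\'ak \cite{Sl}. It contains the standard operators, whose symbols are irreducible projections of $\xi^{\otimes k}\otimes v$ and for which formulas are known \cite{CSS}. All remaining operators map $V$-valued functions to functions with values in the mirror image $V'$ of $V$, as the powers of the Laplace and Dirac operators do. Operators from $V$ to $V'$ are the subject of this paper.

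Ding, Walter and Ryan \cite{DWR} gave product formulas and fundamental solutions for these operators in $\Rm$ when $V$ is the space $\Hk$ of harmonic polynomials or the space $\Mk$ of monogenic polynomials. Other work on higher orders is of three kinds.
\begin{enumerate}
\item Formulas for particular families: scalars on Einstein manifolds \cite{Go}, differential forms \cite{FO}, spinor-valued forms on spheres \cite{Ho}, and symmetric tensors in constant curvature \cite{NT,GH}. For scalars and general metrics there is Juhl's formula in terms of second order operators \cite{Ju,FG}.
\item Spectral descriptions. The eigenvalues of the Knapp-Stein operators on the sphere were found in \cite{BOO}. Arends, Bang-Jensen and Frahm \cite{ABF} computed their Fourier multipliers for all self-dual representations of $SO(m)$.
\item Constructions through tractor bundles and curved Casimir operators \cite{Si,CGS}, which apply to general bundles and give the operators as compositions of tractor operators.
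\end{enumerate}

We treat all $V$ and all orders at once. Let $G_u$ be the Stein-Weiss gradients on $V$. Branson's operator is a combination $\sum_u(1-t_u)^{-1}G_u^*G_u$ with certain numbers $t_u$. Replacing $1$ by a variable $t$ and normalizing gives a family $\B(t)$ of second order operators. Theorem \ref{flat} states that the invariant operator of order $2\nu$ is
$$\D_{2\nu}=\D_r\lim_{t\to\nu}\B(t-N+1)\cdots\B(t-1)\B(t),\qquad 2\nu=r+2N,$$
where $\D_r$ is the identity or a single projection of the $r$-th derivative. Theorem \ref{fund} decides ellipticity and gives the fundamental solutions. Theorem \ref{curved} extends the product to constant curvature and gives a formula for every locally conformally flat metric. The limit is needed only in even dimensions, where Proposition \ref{nofactor} shows that it cannot always be avoided. Conformal flatness cannot be dropped, since the operators need not exist for general metrics \cite{GoH}.

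Several ingredients are borrowed. The recurrence in Lemma \ref{criterion} is that of \cite{BOO,ABF}, extended to spinorial and non-self-dual $V$. Proposition \ref{symbol} is a form of the symbol computations in \cite{Br1}. The operator $\mathbb{D}_t$ of Section 5 is a closed form of the splitting operator of \cite{CGS}, which generalizes the Thomas operator \cite{BEG}. Iterating such an operator follows Gover \cite{Go}, and solving the resulting recursion follows \cite{FG}. To our knowledge, the product formula for general $V$, its obstruction, and the formula for general $V$ on conformally flat manifolds are new.

Section 2 collects representation theory and a test for invariance. Section 3 introduces the factors. Section 4 contains the main theorems and the comparison with \cite{DWR}. The proof for conformally flat manifolds is deferred to Section 5.

\section{Preliminaries}

\subsection{Irreducible representations of the Spin group}

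Let $m\geq3$ and $n=\lfloor m/2\rfloor$. Let $S_{ij}\in\mathfrak{so}(m)$ be given by $S_{ij}e_k=\delta_{jk}e_i-\delta_{ik}e_j$. We use the same symbol in every representation. Let $V$ be the irreducible complex representation of $Spin(m)$ with highest weight $\lambda=\sum_{i\le n}\lambda_i\eps_i$. Reversing the orientation if necessary, we assume $\lambda_n\geq0$. Put
$$L_i=\lambda_i+\frac m2-i,\qquad
\lambda_*=\begin{cases}\lambda_n,&m\text{ even},\\ \lambda_n-\lfloor\lambda_n\rfloor,&m\text{ odd},\end{cases}$$
and
$$\K=\{\kappa\in L_1+\Z:\ \lambda_*<\kappa<L_1\}\setminus\{L_1,\dots,L_n\}.$$
The Casimir operator $\Omega=-\sum_{i<j}S_{ij}^2$ acts on $V$ by $\Omega(V)=\sum L_i^2$ plus a constant depending only on $m$. The product $\C^m\otimes V$ is multiplicity free. Its summands have the dominant weights among the $\lambda\pm\eps_i$, together with $\lambda$ itself when $m$ is odd and $\lambda_n>0$.

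\paragraph{Branching.} Indices $a,b,c$ run from $1$ to $m-1$, and $s_c=S_{cm}$. Under the stabilizer $Spin(m-1)$ of $e_m$ we have $V=\bigoplus V_\mu$, with projections $\Pi_\mu$. Here $\mu_i\in\lambda_1+\Z$ and $\lambda_i\geq\mu_i\geq\lambda_{i+1}$ for $i<n$. For odd $m$ there is a further entry with $|\mu_n|\leq\lambda_n$. Put $l_i=\mu_i+\frac{m-1}2-i$. The Casimir operator $\Omega'$ of $Spin(m-1)$ acts on $V_\mu$ by $\sum l_i^2$ plus a constant.

If $\mu$ and $\mu'=\mu+\eps_i$ both occur, we call $\mu\to\mu'$ an \emph{edge} with \emph{label}
$$\kappa=\tfrac12\big(\Omega'(\mu')-\Omega'(\mu)\big)=l_i+\tfrac12 .$$
By the Gelfand-Tsetlin formulas \cite{GT}, for $\mu\neq\mu'$ the blocks $\Pi_{\mu'}s_c\Pi_\mu$ are nonzero for some $c$ exactly when $\mu$ and $\mu'$ are joined by an edge.

For odd $m$, let $\bar\mu$ be $\mu$ with the sign of $\mu_n$ changed, and call $\mu$ \emph{positive} if $\mu_n\geq0$. For even $m$, let $\bar\mu=\mu$ and call every $\mu$ positive. Let $\mu^+$ and $\mu^-$ be the largest and the smallest positive weights. For positive $\mu$, the labels along any path of edges from $\mu$ up to $\mu^+$ are distinct and positive. They form the set
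$$\K(\mu)=\bigcup_i\{l_i+\tfrac12,\ l_i+\tfrac32,\ \dots,\ L_i-1\}.$$
In particular $\K(\mu^-)=\K$, and this set has $\lambda_1-\lambda_*$ elements. We define
$$H_\mu(t)=\prod_{\kappa\in\K(\mu)}\frac{t-\kappa}{t+\kappa}.$$

\paragraph{The mirror image.} Let $V'=V$ for odd $m$. For even $m$, let $V'$ have highest weight $(\lambda_1,\dots,\lambda_{n-1},-\lambda_n)$. Then $V'$ is $V$ twisted by the reflection in $e_m^\perp$. So there is an isomorphism $\theta:V\to V'$, unique up to a scalar, that commutes with the $S_{ab}$ and anticommutes with the $s_c$. Let $\Theta(x)$ be the equivariant function on $\Rm\setminus\{0\}$, homogeneous of degree $0$, with $\Theta(e_m)=\theta$. On $\Hk$ it sends $f(u)$ to $f(xux/|x|^2)$, and on $\Mk$ it sends $f(u)$ to $\frac{x}{|x|}f(xux/|x|^2)$.

An equivariant homogeneous function $F:\Rm\setminus\{0\}\to\Hom(V,V')$ is determined by its \emph{coefficients} $\alpha_\mu$, defined by $F(e_m)=\theta\sum\alpha_\mu\Pi_\mu$. The element $h=\exp(\pi s_1)$ satisfies $he_m=-e_m$, $h\theta h^{-1}=(-1)^{2\lambda_1}\theta$ and $h\Pi_\mu h^{-1}=\Pi_{\bar\mu}$. Hence $\Theta(-x)=(-1)^{2\lambda_1}\Theta(x)$, and
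\begin{equation}\label{parity}
F(-\xi)=(-1)^dF(\xi)\quad\Longrightarrow\quad\alpha_{\bar\mu}=(-1)^{d+2\lambda_1}\alpha_\mu .
\end{equation}

\begin{lemma}\label{vector}
Let the linear maps $U_c$ satisfy $[S_{ab},U_c]=\delta_{bc}U_a-\delta_{ac}U_b$. On the block from type $\mu$ to type $\mu'$, with $\kappa=\frac12(\Omega'(\mu')-\Omega'(\mu))$, we have
$$\sum_aS_{ca}U_a=\Big(\frac{m-2}2+\kappa\Big)U_c,\qquad \sum_aU_aS_{ac}=\Big(\frac{m-2}2-\kappa\Big)U_c .$$
\end{lemma}
\begin{proof}
The sum of the left sides is $\sum_a[S_{ca},U_a]=(m-2)U_c$. Their difference is $[\Omega',U_c]$.
\end{proof}

\subsection{Conformal invariance}

Let $S$ be the endomorphism $(S\phi)_i=\sum_jS_{ij}\phi_j$ of $\C^m\otimes V$. For $\hat g=e^{2\omega}g$ we identify associated bundles through $\hat e_i=e^{-\omega}e_i$. A section of $V\wt t$ is a section $f$ of the bundle associated with $V$ that rescales as $\hat f=e^{(t-m/2)\omega}f$. The Levi-Civita connection then transforms by
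\begin{equation}\label{change}
\hat\nabla\hat f=e^{(t-m/2-1)\omega}\big(\nabla f+(t-\tfrac m2+S)(d\omega\otimes f)\big).
\end{equation}
In $\Rm$, an operator is \emph{conformally invariant} if it intertwines the actions of the conformal Lie algebra. Equivalently, it is covariant under orientation preserving M\"obius transformations.

Let $W$ be irreducible. An operator $V\wt t\to W\wt{t-d}$ commutes with translations, rotations and dilations exactly when it equals $F(\partial)$ for an equivariant polynomial $F$ homogeneous of degree $d$. The remaining generators act on $V\wt t$ by
$$\mathcal{C}_j=2x_j\sum_kx_k\partial_k-|x|^2\partial_j-(2t-m)x_j+2\sum_kx_kS_{jk}.$$
The commutator of $F(\partial)$ with $\mathcal C_j$ commutes with translations, so it is enough to test it on $e^{\langle x,\xi\rangle}v$ at $x=0$. Thus $F(\partial)$ is invariant exactly when, for all $j$,
$$\LL_jF:=(2d-2-2t+m)\,\partial_jF-\xi_j\Delta F+2\sum_k(\partial_kF)S_{jk}=0 .$$

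\begin{lemma}\label{criterion}
Let $F:\Rm\setminus\{0\}\to\Hom(V,W)$ be equivariant and homogeneous of degree $d\in\C$.
\begin{enumerate}
\item[(a)] $\sum_j\xi_j\LL_jF=\big(d(d-2t)+\Omega(W)-\Omega(V)\big)F$.
\item[(b)] If $W=V'$ and $d=2t$, then all $\LL_jF$ vanish if and only if
\begin{equation}\label{edge}
(t+\kappa)\,\alpha_\mu=(t-\kappa)\,\alpha_{\mu'}\quad\text{for every edge }\mu\to\mu'\text{ with label }\kappa .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By equivariance we may work at $\xi=e_m$. There $\partial_cF=[s_c,F]$, $\partial_mF=dF$ and $\Delta F=d(d+m-2)F+\sum_c[s_c,[s_c,F]]$. Hence
$$\LL_mF=d(d-2t)F+\sum_c(Fs_c^2-s_c^2F).$$
This gives (a), because $\sum s_c^2=\Omega'-\Omega$ and $F$ commutes with $\Omega'$. In case (b) we get $\LL_mF=0$, and
$$\tfrac12\LL_cF=\big(t+\tfrac{m-2}2\big)[s_c,F]+\sum_b[s_b,F]S_{cb}+2tFs_c .$$
Apply Lemma \ref{vector} to $U_b=[s_b,F]$. The block of the right side from $\mu$ to $\mu'$ is
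$$(t+\kappa)s_cF+(t-\kappa)Fs_c=\big((t-\kappa)\alpha_{\mu'}-(t+\kappa)\alpha_\mu\big)\,\theta\,\Pi_{\mu'}s_c\Pi_\mu .$$
It vanishes for $\mu'=\mu$, and the two directions of an edge give the same condition.
\end{proof}

\section{Stein-Weiss type operators}

Let $P_u$ be the projections onto the irreducible summands of $\C^m\otimes V$, and let $G_u=P_u\nabla$ be the Stein-Weiss gradients. On $\C^m\otimes V$ we have $\Omega=\Omega(V)+m-1-2S$. Therefore
$$R(t):=\Big(t-\frac m2+S\Big)^{-1}=\sum_u\frac{P_u}{t-t_u},$$
where $t_u=1\pm L_i$ for the summand $\lambda\pm\eps_i$ and $t_u=\frac12$ for the summand $\lambda$. Put
$$\beta(t)=\frac1{t-\frac12}\prod_{i=1}^n\frac{t-L_i}{t-L_i-1}\quad(m\text{ odd}),\qquad
\beta(t)=\frac{t-1}{(t-1)^2-L_n^2}\prod_{i=1}^{n-1}\frac{t-L_i}{t-L_i-1}\quad(m\text{ even}).$$
The second order factors are
$$\B(t)=\frac1{\beta(t)}\sum_{i,j}R(t)_{ij}\,\partial_i\partial_j=-\frac1{\beta(t)}\sum_u\frac{G_u^*G_u}{t-t_u}.$$

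\begin{proposition}\label{symbol}
For positive $\mu$, the symbol of $\B(t)$ at $e_m$ acts on $V_\mu$ and on $V_{\bar\mu}$ by
\begin{equation}\label{eig}
\frac{H_\mu(t)}{H_\mu(t-1)}=\prod_i\frac{(t-\frac12)^2-l_i^2}{(t-\frac12)^2-(L_i-\frac12)^2}.
\end{equation}
In particular the operators $\B(t)$ commute with one another.
\end{proposition}
\begin{proof}
The entry $R_{mm}$ of $R=R(t)$ acts on $V_\mu$ by a scalar $b_\mu(t)$. Since the symbol is even, $b_{\bar\mu}=b_\mu$. Take the $(c,m)$ entry of $R^{-1}R=1$ and the $(m,c)$ entry of $RR^{-1}=1$. By Lemma \ref{vector}, their blocks along an edge $\mu\to\mu'$ are
$$(t-1+\kappa)R_{cm}=-b_\mu s_c,\qquad(t-1-\kappa)R_{mc}=b_{\mu'}s_c .$$
Equivariance gives $[s_c,R_{mm}]=R_{cm}+R_{mc}$, and the block of the left side is $(b_\mu-b_{\mu'})s_c$. Solving these three equations gives
\begin{equation}\label{ratio}
b_\mu=b_{\mu'}\,\frac{t-\kappa}{t+\kappa}\cdot\frac{t-1+\kappa}{t-1-\kappa}
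=b_{\mu'}\,\frac{(t-\frac12)^2-(\kappa-\frac12)^2}{(t-\frac12)^2-(\kappa+\frac12)^2}.
\end{equation}
It remains to show that $b_{\mu^+}=\beta$.

A unit highest weight vector $v$ of $V$ lies in $V_{\mu^+}$, so $b_{\mu^+}=\sum_u\|P_u(e_m\otimes v)\|^2/(t-t_u)$. The vector $e_m\otimes v$ has weight $\lambda$ for odd $m$, and has components of weights $\lambda\pm\eps_n$ for even $m$. Hence only the summands $\lambda+\eps_i$, $\lambda$, and (for even $m$) $\lambda-\eps_n$ contribute. When such a summand occurs, its $t_u$ is a pole of $\beta$.

After cancellation the zeros of $\beta$ are simple. Apart from a possible zero at $t=1$, they are the numbers $L_i$ for which $\mu^+-\eps_i\to\mu^+$ is an edge with label $L_i-1>0$. At such a point $R(t)$ is regular, while the factor in (\ref{ratio}) for this edge has a pole. So $b_{\mu^+}(L_i)=0$.

Thus $b_{\mu^+}/\beta$ has at most one pole, and that pole is simple. Since $S_{mm}=0$, we have $b_{\mu^+}=t^{-1}+\frac m2t^{-2}+O(t^{-3})$ at infinity, and $\beta$ has the same expansion. So $b_{\mu^+}/\beta=1+O(t^{-2})$, which forces $b_{\mu^+}=\beta$.
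\end{proof}

We next define the basic operator. For even $m$, let $r=2\lambda_n$. For odd $m$, let $r=0$, or $r=1$ provided $\lambda_n>0$. The rule for decomposing $\C^m\otimes V$ shows that there is a nonzero equivariant map
$$\varpi:(\C^m)^{\otimes r}\otimes V\to V',$$
unique up to a scalar. For even $m$ it lowers the last entry of the weight at each step, and $V'$ does not occur in $(\C^m)^{\otimes q}\otimes V$ for $q<r$.

By uniqueness $\varpi$ is symmetric or alternating in its vector arguments. For $r\geq2$ it is not alternating, because $-r\eps_n$ is not a weight of $\Lambda^r\C^m$. So it is symmetric. If $R(t)$ acts on $V$ and any one vector factor, then
\begin{equation}\label{piR}
\varpi\,R(t)=\big(t-1+\tfrac r2\big)^{-1}\varpi .
\end{equation}
We set $\D_r=\varpi\,\partial^{\otimes r}$. Thus $\D_0$ is the identity, and on $\Mk$ the operator $\D_1$ is the Rarita-Schwinger operator.

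\begin{proposition}\label{base}
The operator $\D_r:V\wt{r/2}\to V'\wt{-r/2}$ is conformally invariant. For a suitable normalization of $\theta$, its coefficients are $\alpha_\mu=H_\mu(r/2)$ for positive $\mu$.
\end{proposition}
\begin{proof}
Invariance is clear for $r=0$. For $r>0$, let $F$ be the symbol. The polynomials $\LL_jF$ define an equivariant map $\C^m\otimes\mathrm{Sym}^{r-1}\C^m\otimes V\to V'$, which must be a multiple of $\varpi$. So $\LL_jF$ is a constant multiple of $\partial_jF$, and Lemma \ref{criterion}(a) shows that the constant is zero. Now (\ref{edge}) gives $\alpha_\mu=H_\mu(r/2)\alpha_{\mu^+}$, and $\alpha_{\mu^+}\neq0$ by (\ref{parity}).
\end{proof}

We use this normalization of $\theta$ from now on.

\section{Construction and conformal invariance}

\subsection{Operators in Euclidean space}

Call $\nu>0$ \emph{admissible} if one of the following holds:
\begin{enumerate}
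\item[(I)] $\nu-\lambda_*$ is a nonnegative integer;
\item[(II)] $m$ is odd, $\nu\in\K$ and $\nu<L_n$.
\end{enumerate}
For admissible $\nu$, write $2\nu=r+2N$ with $r$ as in Section 3 and $N$ a nonnegative integer. Put
$$Q(t)=\B(t-N+1)\cdots\B(t-1)\B(t).$$

\begin{theorem}\label{flat}
A conformally invariant operator of order $2\nu>0$ from $V$-valued to $V'$-valued functions on $\Rm$ exists if and only if $\nu$ is admissible. It is then unique up to a scalar, maps $V\wt\nu$ to $V'\wt{-\nu}$, and equals
$$\D_{2\nu}=\D_r\,\lim_{t\to\nu}Q(t).$$
Its coefficients are $H_\mu(\nu)$ for positive $\mu$. One may put $t=\nu$ in each factor, unless $m$ is even and $L_i\leq\nu$ for some $i<n$ with $\lambda_i>\lambda_{i+1}$.
\end{theorem}
\begin{proof}
Let $F$ be the symbol of an invariant operator of order $2\nu$. Lemma \ref{criterion}(a) gives $t=\nu$. Then (\ref{edge}) gives $\alpha_\mu=H_\mu(\nu)\alpha_{\mu^+}$ for positive $\mu$, and (\ref{parity}) determines the other coefficients. This proves uniqueness.

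For even $m$, $V'$ must occur in $(\C^m)^{\otimes2\nu}\otimes V$, which forces (I). For odd $m$, suppose that (I) fails, so that the sign in (\ref{parity}) is $-1$. Consider any $\mu$ with $\mu_n=\lambda_*$. Either $\bar\mu=\mu$, or $\bar\mu\to\mu$ is an edge with label $0$. In both cases $\alpha_{\bar\mu}=\alpha_\mu$, so $\alpha_\mu=0$. Taking $\mu=(\lambda_1,\dots,\lambda_{n-1},\lambda_*)$ gives $\nu\in\K(\mu)$, which is (II).

Now let $\nu$ be admissible. By Proposition \ref{symbol}, the symbol of $Q(t)$ acts on $V_\mu$ by $H_\mu(t)/H_\mu(t-N)$. The denominator tends to $H_\mu(r/2)$. This is nonzero except in case (II) with $r=1$ and $\mu_n=0$. In that case $\nu\in\K(\mu)$, so numerator and denominator both have simple zeros at $t=\nu$. Hence the symbols converge pointwise. They are polynomials of fixed degree, so the limit is a polynomial. By Proposition \ref{base}, $\D_{2\nu}$ has the coefficients $H_\mu(\nu)$ in all cases.

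These coefficients satisfy (\ref{edge}) on edges between positive weights. By (\ref{parity}) they also satisfy it on the mirror images of these edges. The only other edges have label $0$ and require $\alpha_{\bar\mu}=\alpha_\mu$ with $\mu_n=\frac12$. This holds by (\ref{parity}) in case (I), and both sides vanish in case (II). So $\D_{2\nu}$ is invariant.

Finally, by (\ref{eig}) the poles of $\B(t)$ with $t\geq1$ are the numbers $L_i$ for which $l_i^2$ is not constant. These meet $\{\frac r2+1,\dots,\nu\}$ only in the stated case.
\end{proof}

\subsection{Fundamental solutions}

Put
$$K_t(x)=|x|^{2t-m}\,\Theta(x)^{-1},\qquad
C(t)=\pi^{m/2}\,4^t\,\frac{\Gamma(t+\lambda_*)}{\Gamma(\frac m2+\lambda_1-t)}\prod_{\kappa\in\K}(t-\kappa).$$
For $\nu$ of type (I), $C(\nu)=0$ exactly when $m$ is even and either $\nu>L_1$ or $\nu\in\K$. The zero is then simple. For $\nu$ of type (I) we define
$$E=\frac{(-1)^{\nu-\lambda_1}}{C(\nu)}\,K_\nu\quad\text{if }C(\nu)\neq0,\qquad
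E=\frac{2(-1)^{\nu-\lambda_1}}{C'(\nu)}\,\log|x|\,K_\nu\quad\text{if }C(\nu)=0 .$$

\begin{theorem}\label{fund}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(a)] If $\nu\notin\K$, then $\D_{2\nu}$ is elliptic and $\D_{2\nu}E=\delta(x)\,\mathrm{Id}$.
\item[(b)] If $\nu\in\K$, then $\D_{2\nu}$ is not elliptic and has no fundamental solution. For even $m$ we still have $\D_{2\nu}(E*\D_{2\nu}f)=\D_{2\nu}f$ for all $f\in C_c^\infty(\Rm,V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be the symbol. All $H_\mu(\nu)$ are nonzero exactly when $\nu\notin\K$. If $\nu\in\K$, then $\det F\equiv0$, so $qF=0$ for some nonzero polynomial row vector $q$. A fundamental solution would give $q(\partial)\delta=0$, which is impossible.

For $\operatorname{Re}t>0$, the $K_t$ form a holomorphic family of tempered distributions. We use the Fourier transform $\hat K(\xi)=\int e^{-i\langle x,\xi\rangle}K(x)\,dx$ and write $\hat K_t(e_m)=\sum k_\mu(t)\Pi_\mu\theta^{-1}$. We have
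$$|x|^2\partial_jK_t-(2t-m)x_jK_t+2\sum_kx_kK_tS_{jk}=0 .$$
Indeed, at $x=e_m$ this is homogeneity for $j=m$, and it is $s_c\theta^{-1}+\theta^{-1}s_c=0$ for $j=c$. The Fourier transform of this identity is $\LL_j\hat K_t=0$, with degree $-2t$ and parameter $-t$. Lemma \ref{criterion}(b), with $V$ and $V'$ interchanged, gives
\begin{equation}\label{krec}
k_{\mu^+}=H_\mu(t)\,k_\mu\quad\text{for positive }\mu .
\end{equation}
Also $k_{\bar\mu}=k_\mu$, by the parity of $\Theta$.

To find $k_{\mu^+}$, expand $\Theta^{-1}=\sum Y_k$ in spherical harmonics. A term $Y_k$ can be nonzero only if $\Hk$ occurs in $\Hom(V',V)$. Together with parity, this restricts $k$ to $2\lambda_*,2\lambda_*+2,\dots,2\lambda_1$. By \cite[Ch.~IV, \S4]{SW} and analytic continuation, the transform of $|x|^{2t-m}Y_k(x/|x|)$ away from the origin is
$$(-i)^k\pi^{m/2}4^t\,\frac{\Gamma(t+\frac k2)}{\Gamma(\frac{m+k}2-t)}\,|\xi|^{-2t}\,Y_k(\xi/|\xi|).$$
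For each of our values of $k$, the constant here is
$$(-i)^{2\lambda_1}\pi^{m/2}4^t\,\frac{\Gamma(t+\lambda_*)}{\Gamma(\frac m2+\lambda_1-t)}$$
times a monic polynomial in $t$ of degree $\lambda_1-\lambda_*=|\K|$. Since $\sum Y_k(e_m)=\theta^{-1}$, each $k_\mu$ is the same factor times a monic polynomial $p_\mu$ of this degree. Now (\ref{krec}) for $\mu^-$ reads
$$p_{\mu^+}\prod_{\K}(t+\kappa)=p_{\mu^-}\prod_\K(t-\kappa).$$
The two products are coprime, so $p_{\mu^+}=\prod_\K(t-\kappa)$. Thus $k_{\mu^+}=(-i)^{2\lambda_1}C(t)$.

Let $\nu$ be of type (I). For $\xi\neq0$, the transform of $\D_{2\nu}K_\nu$ is $i^{2\nu}F\hat K_\nu=(-1)^{\nu-\lambda_1}C(\nu)\,\mathrm{Id}$. This transform is homogeneous of degree $0$, and no nonzero distribution of that degree is supported at the origin. Hence
$$\D_{2\nu}K_\nu=(-1)^{\nu-\lambda_1}C(\nu)\,\delta\,\mathrm{Id}.$$
Suppose $C(\nu)=0$. Then $\D_{2\nu}K_\nu=0$, so $\D_{2\nu}(\log|x|\,K_\nu)$ is also homogeneous of degree $-m$. We have $2\log|x|\,K_t=\partial_tK_t$. By (\ref{krec}), $H_\mu(\nu)k_\mu'(\nu)$ equals $k_{\mu^+}'(\nu)$ if $H_\mu(\nu)\neq0$, and it is zero otherwise. So the transform of $\D_{2\nu}E$ is a projection onto the range of $F(\xi)$. This proves the remaining claims.
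\end{proof}

\subsection{Bosonic and fermionic operators}

Let $k\geq1$. For $\Hk$ we have $\lambda=(k,0,\dots,0)$ and $\K=\{\frac m2-1,\dots,\frac m2+k-2\}$. For $\Mk$ we have $\lambda=(k+\frac12,\frac12,\dots,\frac12)$ and $\K=\{\frac{m-1}2,\dots,\frac{m-3}2+k\}$; in even dimensions $\Mk=V\oplus V'$. In both cases only the factor $i=1$ remains in (\ref{eig}).

The $s$-th factor of the bosonic operator in \cite[Theorem 3]{DWR} is
$$\D_2-\frac{s(s-1)}{L_1(L_1-1)}\Delta,\qquad\text{with eigenvalues}\quad\frac{l_1^2-(s-\frac12)^2}{L_1(L_1-1)}.$$
It is a multiple of $\B(s)$ unless $s=L_1$. Similarly, the $s$-th fermionic factor in \cite[Theorem 4]{DWR} is $\B(s+\frac12)$. So for odd $m$ we recover the operators of that paper.

For even $m$, its statements need the following corrections. Write $d$ for the order.
\begin{enumerate}
\item If $m-2\leq d\leq m+2k-3$, there is no fundamental solution.
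\item If $d\geq m+2k-2$, the bosonic product in \cite{DWR} is identically zero, since $l_1+\frac12$ takes only the values $\frac m2-1,\dots,L_1$. The fermionic product then has a vanishing denominator. Theorem \ref{flat} gives the correct operators.
\item If $d\geq m+2k$, the fundamental solution contains a logarithm.
\end{enumerate}
For example, on vector fields in $\mathbb{R}^4$ the fourth order product in \cite{DWR} is $(\Delta-\grad\dv)(-\grad\dv)=0$. The invariant operator is $\D_4=\Delta(\Delta-\frac43\grad\dv)$.

In this example the limit is again a product of second order operators. That is not true in general.

\begin{proposition}\label{nofactor}
For $m=6$ and $\lambda=(7,3,0)$, the operator $\D_8$ is not a product of four second order operators on $V$-valued functions that commute with translations and rotations.
\end{proposition}
\begin{proof}
Here $V'=V$. The variable $x=l_1^2$ takes five values, and $y=l_2^2$ runs over $A=\{\frac14,\frac94,\frac{25}4,\frac{49}4\}$. The symbol of $\D_8$ acts on $V_\mu$ by $H_\mu(4)/H_\mu(0)$, which equals $h(y)\prod_{a\in A}(x-a)$ with $h$ nowhere zero on $A$.

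An equivariant quadratic symbol, evaluated at $e_6$, is a combination of the $(P_u)_{66}$. The summands $\lambda\pm\eps_3$ give equal entries, since they are exchanged by the reflection. So every $(P_u)_{66}$ is a multiple of a residue of $R(t)_{66}$. By (\ref{eig}), each factor therefore has eigenvalues of the form $q(x,y)=q_2xy+q_1(x+y)+q_0$.

Suppose a factorization exists, and fix $y\in A$. The two sides have degree at most four in $x$ and agree at five points, so they are equal. Hence each $q(\cdot,y)$ has degree one, and the four roots are the four points of $A$.

We have $q_0q_2\neq q_1^2$. Otherwise $q$ would be a multiple of $(x-a)(y-a)$ with $a\in A$, and $q(\cdot,a)$ would vanish identically. So for each factor, the map from $y$ to the root is a M\"obius involution preserving $A$. One of the four involutions fixes $\frac14$. It must then fix two points of $A$ and exchange the other two. This requires the cross ratio of $A$ to be $-1$, $2$ or $\frac12$, but the cross ratio is $\frac54$.
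\end{proof}

\subsection{Conformally flat manifolds}

Let $(M,g)$ be an oriented, locally conformally flat Riemannian manifold, with a spin structure if $\lambda$ is not integral. By Liouville's theorem, $\D_{2\nu}$ defines an operator $\D^g_{2\nu}:V\wt\nu\to V'\wt{-\nu}$ on $M$. For any local flat metric $\hat g=e^{2\omega}g$ it is given by
$$\D^g_{2\nu}f=e^{(\nu+m/2)\omega}\,\D_{2\nu}\big(e^{(\nu-m/2)\omega}f\big).$$
We now express it in terms of $g$ alone. Let $\Sch$ be the Schouten tensor and $J=\tr\Sch$. On a $V$-valued tensor, $R(t)$ and $\Sch$ act through the first index, and $\nabla$ adds a new first index. The trace $\tr$ is taken over vector indices only. Put $R_p=R(t-p)$ and
$$A_{p,q}=(-\Sch R_p)(-\Sch R_{p-1})\cdots(-\Sch R_{q+1}),\qquad A_{p,p}=1 .$$
For $0\leq q\leq p$, define the second order operators
\begin{equation}\label{blocks}
\mathcal N_{p,q}f=\sum_{j=q}^p\tr\big(A_{p,j}\nabla(R_jA_{j-1,q-1}\nabla f)\big)+\tr\big(A_{p,q}\Sch+qA_{p,q-1}\big)f .
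\end{equation}
Set $\psi_0=f$ and
\begin{equation}\label{juhl}
\psi_p=\sum_{0=p_0<p_1<\dots<p_k=p}\frac{\mathcal N_{p_k-1,\,p_{k-1}}\cdots\mathcal N_{p_2-1,\,p_1}\,\mathcal N_{p_1-1,\,p_0}f}{\prod_{j=1}^k2p_j(p_j-t)} .
\end{equation}
Define $V$-valued $q$-tensors $\Psi^q_p$ by $\Psi^0_p=\psi_p$ and
\begin{equation}\label{recA}
\Psi_p^{q+1}=R_{p+q}\Big(\nabla\Psi_p^q+\Sch\odot\Psi_p^{q-1}+(p+1)\,g\odot\Psi_{p+1}^{q-1}-\Sch\Psi_{p-1}^{q+1}\Big).
\end{equation}
Here terms with a negative index are zero, and $(h\odot\Psi)_{ij_1\dots j_q}=\sum_lh_{ij_l}\Psi_{j_1\dots\widehat{j_l}\dots j_q}$. Finally put
$$\gamma(t)=\prod_{p=1}^N\frac{2p(p-t)}{\beta(t-p+1)},\qquad (x)_r=x(x+1)\cdots(x+r-1).$$

\begin{theorem}\label{curved}
Let $\nu$ be admissible and $2\nu=r+2N$.
\begin{enumerate}
\item[(a)] For every locally conformally flat metric $g$,
$$\D^g_{2\nu}f=\lim_{t\to\nu}\gamma(t)\,(t-\nu)_r\,\varpi\Psi_N^r .$$
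For $r=0$ this is $\lim\gamma(t)\psi_N$. For $r=1$ it is $\lim\gamma(t)\,\varpi(\nabla\psi_N-\Sch\Psi_{N-1}^1)$.
\item[(b)] If $g$ has constant sectional curvature $\mathsf c$, then
$$\D^g_{2\nu}=\varpi\nabla^r\lim_{t\to\nu}\B^{\mathsf c}(t-N+1)\cdots\B^{\mathsf c}(t),$$
where
$$\B^{\mathsf c}(t)=\frac1{\beta(t)}\Big(\mathsf c\big(t+\tfrac m2-1\big)-\sum_u\frac{G_u^*G_u}{t-t_u}\Big).$$
\end{enumerate}
\end{theorem}

The cases $r\leq1$ cover all $V$ in odd dimensions, and all $V$ with $\lambda_n\leq\frac12$ in even dimensions. For trivial $V$ and $N=2$, part (a) gives the Paneitz operator. For spinors, with Dirac operator $D$, one finds $\B^{\mathsf c}(t)=-D^2+\mathsf c(t-\frac12)^2$. Part (b) then gives the known conformal powers of $D$ on the sphere.

\section{Explicit proof for the construction of $\D^g_{2\nu}$}

We use the following facts about the standard tractor bundle $\T$ \cite{BEG}. It has a metric of signature $(m+1,1)$ and a compatible connection. Both depend only on the conformal class, and the connection is flat on a conformally flat manifold. A metric $g$ and an orthonormal frame determine a frame $X,Z_1,\dots,Z_m,Y$ of $\T$, whose only nonzero products are $\langle X,Y\rangle=\langle Z_i,Z_i\rangle=1$. Regarding $Z$ as a $\T$-valued one-form, we have
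\begin{equation}\label{conn}
\nabla_iX=Z_i,\qquad\nabla_iZ_j=-\Sch_{ij}X-\delta_{ij}Y,\qquad\nabla_iY=\Sch_{ij}Z_j .
\end{equation}
In this section repeated indices are summed. For $\hat g=e^{2\omega}g$ and $\omega_i=\nabla_i\omega$,
\begin{equation}\label{frame}
\hat X=e^\omega X,\qquad\hat Z_i=Z_i+\omega_iX,\qquad\hat Y=e^{-\omega}\big(Y-\omega_iZ_i-\tfrac12|d\omega|^2X\big).
\end{equation}
Let $W$ be a local parallel null section with $\sigma=\langle W,X\rangle>0$. In the metric $\sigma^{-2}g$ we have $\langle W,\hat X\rangle=1$. Then (\ref{conn}) gives $\hat Y=W$ and $\hat\Sch=0$, so this metric is flat.

For a section $f$ of $V\wt t$, define a $V$-valued linear form $\mathbb D_tf$ on $\T$ by
$$(\mathbb D_tf)(X)=f,\qquad(\mathbb D_tf)(Z_i)=\phi_i,\qquad(\mathbb D_tf)(Y)=\frac{\dv\phi+Jf}{2(1-t)},\qquad\phi=R(t)\nabla f .$$

\begin{lemma}\label{thomas}
The operator $\mathbb D_t:V\wt t\to(V\otimes\T^*)\wt{t-1}$ does not depend on the metric in the conformal class. The same holds when $V$ is twisted by any bundle with a fixed connection.
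\end{lemma}
\begin{proof}
Put $w=t-\frac m2$. By (\ref{change}), $\hat\phi=e^{(w-1)\omega}\phi'$ with $\phi'=\phi+d\omega\otimes f$. Applying (\ref{change}) to $\C^m\otimes V$ gives
$$\widehat{\dv}\,\hat\phi=e^{(w-2)\omega}\big(\dv\phi'+(w+m-2)\,\omega_i\phi'_i-\omega_i(S\phi')_i\big).$$
Now use $\nabla f=(w+S)\phi$, $\omega_i\omega_jS_{ij}=0$ and $\hat J=e^{-2\omega}(J-\Delta\omega-\frac{m-2}2|d\omega|^2)$. This gives
$$\widehat{\dv}\,\hat\phi+\hat J\hat f=e^{(w-2)\omega}\Big(\dv\phi+Jf+2(t-1)\big(\omega_i\phi_i+\tfrac12|d\omega|^2f\big)\Big).$$
So the three components transform as (\ref{frame}) requires. No derivatives were commuted, so twisting changes nothing.
\end{proof}

Let $T_p=\mathbb D_{t-p+1}\cdots\mathbb D_tf$, where each operator is coupled to the tractor connection. This is a $V$-valued $p$-linear form on $\T$, and it is rational in $t$.

\begin{lemma}\label{sym}
On a locally conformally flat manifold, $T_p$ is symmetric and trace-free.
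\end{lemma}
\begin{proof}
Since $\T$ has local parallel frames, it suffices to treat $p=2$. By Lemma \ref{thomas} we may work in $\Rm$. Give $X,Z_i,Y$ the degrees $0,1,2$. The skew part of $T_2$ has components of total degrees $1,2,3$, and the trace has degree $2$.

Suppose that one of them is nonzero for some $t$. By (\ref{frame}), its nonzero components of lowest degree $d$ give a nonzero invariant operator of order $d\in\{1,2,3\}$ on $V\wt t$. Its target may be taken from a fixed finite list of irreducible representations. By Lemma \ref{criterion}(a), this is possible for only finitely many $t$. Since $T_2$ is rational in $t$, the skew part and the trace vanish identically.
\end{proof}

\begin{lemma}\label{comp}
We have $\Psi_p^q=\frac1{p!}\,T_{p+q}(Z_{j_1},\dots,Z_{j_q},Y,\dots,Y)$.
\end{lemma}
\begin{proof}
In this proof, let $\Psi_p^q$ denote the right side and let $\psi_p=\Psi^0_p$. By definition, $T_{p+1}(X,\cdot)=T_p$ and $T_{p+1}(Z,\cdot)=R_p\nabla T_p$. Differentiate $\Psi^q_p$ by the Leibniz rule, using (\ref{conn}) and the symmetry of $T_{p+q}$. The result is
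$$\nabla\Psi_p^q=R_{p+q}^{-1}\Psi_p^{q+1}-\Sch\odot\Psi_p^{q-1}-(p+1)\,g\odot\Psi_{p+1}^{q-1}+\Sch\Psi_{p-1}^{q+1},$$
which is (\ref{recA}). In the same way, evaluating the formula for $T_{p+1}(Y,\cdot)$ on $Y,\dots,Y$ gives
\begin{equation}\label{recB}
2(p+1)(p+1-t)\,\psi_{p+1}=\tr\big(\nabla\Psi_p^1+\Sch\psi_p-\Sch\Psi_{p-1}^2\big).
\end{equation}
Iterating the cases $q=0$ and $q=1$ of (\ref{recA}), we find
$$\Psi^1_j=\sum_{q=0}^jR_jA_{j-1,q-1}\nabla\psi_q,\qquad
-\Sch\Psi^2_{p-1}=\sum_{j=0}^{p-1}A_{p,j}\big(\nabla\Psi^1_j+\Sch\psi_j+(j+1)\,g\,\psi_{j+1}\big).$$
Substituting these, the right side of (\ref{recB}) becomes $\sum_{q=0}^p\mathcal N_{p,q}\psi_q$, with $\mathcal N_{p,q}$ as in (\ref{blocks}). The solution of this recursion is (\ref{juhl}). Then (\ref{recA}) determines all $\Psi^q_p$, by induction on $q$ and then on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
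(a) First let $g$ be flat. Then (\ref{recB}) gives $\gamma(t)\psi_N=Q(t)f$. Iterate (\ref{recA}) to express $\Psi^r_N$. The terms containing $g\odot{}$ are equivariant images of $V$-valued tensors of rank $r-2$, so $\varpi$ annihilates them. By (\ref{piR}), the operators $R_N,\dots,R_{N+r-1}$ contribute the factor $1/(t-\nu)_r$. Hence
\begin{equation}\label{flatid}
\gamma(t)\,(t-\nu)_r\,\varpi\Psi_N^r=\D_rQ(t)f .
\end{equation}

For general $g$, fix $x_0\in M$ and extend $Y(x_0)$ to a local parallel section $W$. Then $\sigma(x_0)=1$ and $d\sigma(x_0)=0$. So the flat metric $\hat g=\sigma^{-2}g$ has the same tractor frame at $x_0$ as $g$. By Lemmas \ref{thomas} and \ref{comp}, $\Psi^r_N(x_0)$ is the same for $(g,f)$ and for $(\hat g,\sigma^{m/2-t}f)$. Apply (\ref{flatid}) to the second pair and let $t\to\nu$. By Theorem \ref{flat}, the limit is $\D^g_{2\nu}f(x_0)$. The form stated for $r=1$ follows from (\ref{recA}) and (\ref{piR}).

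(b) Put $\tau_t(W)=\frac{\gamma(t)}{N!}T_N(W,\dots,W)$ for local parallel sections $W$. By Lemma \ref{sym}, this is a homogeneous harmonic polynomial in $W$. It is therefore determined linearly by its values on any nonempty open subset of the null cone.

If $W$ is null and $\sigma=\langle W,X\rangle>0$, then $\tau_t(W)$ is represented in the flat metric $\sigma^{-2}g$ by $Q(t)\hat f$. This converges as $t\to\nu$. Hence $\tau_t$ converges to a harmonic polynomial $\tau_\nu$ with values in sections of $V\wt{r/2}$. Applying Theorem \ref{flat} in the same flat metric gives
\begin{equation}\label{master}
\D^g_r\,\tau_\nu(W)=\langle W,X\rangle^N\,\D^g_{2\nu}f
\end{equation}
for these $W$. Both sides are harmonic in $W$, because $X$ is null. So (\ref{master}) holds for all parallel $W$.

In constant curvature, $\Sch=\frac{\mathsf c}2g$. The section $I=Y-\frac{\mathsf c}2X$ is parallel, and $\langle I,X\rangle=1$. Since $J=m\mathsf c/2$,
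$$(\mathbb D_tf)(I)=\frac{\beta(t)}{2(1-t)}\,\B^{\mathsf c}(t)f .$$
Therefore $\tau_t(I)=\B^{\mathsf c}(t-N+1)\cdots\B^{\mathsf c}(t)f$. Finally, $\D_r^g=\varpi\nabla^r$. This follows from part (a) with $N=0$, by the argument for (\ref{flatid}), since $\varpi$ now also annihilates the terms containing $\Sch\odot{}$. Taking $W=I$ in (\ref{master}) completes the proof.
\end{proof}

\end{document}
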